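\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The reflection coefficient of a fractional reflector\\ to all orders and at all angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the reflection of acoustic plane waves by the wave speed profile
\[
c = c_0\left(1+(x_1/\ell)_+^\alpha\right)^{-1/2},\qquad \alpha>0 .
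\]
The reflection coefficient $R$ depends on frequency and angle through a single parameter $\theta$. Demanet and Lafitte found its leading term as $\theta\to0$, with a remainder $O(\theta^{1+\min(1/\alpha,1)})$. We obtain the complete expansion
\[
R\sim \frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta-\frac{\Gamma(2\alpha+2)}{2(\alpha+1)(2i)^{2\alpha+2}}\,\theta^2+\cdots ,
\]
with explicit error bounds that hold at every order and for every $\theta>0$. We determine the best constants in these bounds, exactly for $\alpha\le1$ and asymptotically in the order for $\alpha>1$. We also find the exponentially small error left by truncation at the smallest term, whose nature changes at $\alpha=2$. The series diverges, but its Borel sum is $R$ at all frequencies and angles.

For a general class of layered media, we show that the fractional reflection law holds if and only if the profile starts like $(x_1/\ell)^\alpha$. In that case the model coefficient describes the high-frequency reflection uniformly up to grazing incidence.
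\end{abstract}

\section{Introduction}

We are concerned with plane waves for the acoustic equation
\begin{equation}\label{eq:wave}
c^{-2}(\mathbf x)\,\partial_t^2u=\Delta_{\mathbf x}u,\qquad c^{-2}(\mathbf x)=c_0^{-2}\left[1+q(x_1/\ell)\right],\qquad \mathbf x\in\R^3,
\end{equation}
where the profile $q(X)$ vanishes for $X\le0$ and starts like a power $X^\alpha$, with $\alpha>0$.

\subsection{Motivation}

Soft interfaces of this kind model gradual transitions between rocks, and they are expected to return a fractional integral of order $\alpha$ of the incident pulse. L. Demanet and O. Lafitte \cite{DL} justified this picture to leading order at high frequency. To read $\alpha$ from a band-limited signal, one also needs to know how accurate the picture is. The error exponent of \cite{DL} deteriorates as $\alpha$ grows, the constant is not explicit, and the estimate gives no information near grazing incidence. Our aim is to find the true size of the error, at every order, frequency and angle.

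\subsection{Setup}

The main model is the fractional ramp $q(X)=X_+^\alpha$. Waves have the time dependence $e^{i\omega t}$ with $\omega>0$, and $\eta\in[0,1)$ is the sine of the angle of incidence. Put
\begin{equation}\label{eq:theta}
\theta=\left(\frac{c_0}{\ell\omega}\right)^{\alpha}(1-\eta^2)^{-\frac{\alpha+2}{2}},\qquad
\Omega=\theta^{-1/\alpha}=\omega T,\qquad T=\frac{\ell}{c_0}(1-\eta^2)^{\frac{\alpha+2}{2\alpha}} .
\end{equation}
The reflection coefficient $R(\theta)$ is defined by
\begin{equation}\label{eq:model}
u''+(1+\theta x_+^\alpha)u=0,\qquad u=e^{-ix}+R(\theta)e^{ix}\ \text{ for }x\le0,\qquad u\text{ outgoing at }+\infty .
\end{equation}
Outgoing solutions are recalled in Section \ref{sec:wkb}. The main theorem of \cite{DL} states that
\begin{equation}\label{eq:DL}
R(\theta)=\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta+O\big(\theta^{1+\min(1/\alpha,1)}\big),\qquad\theta\to0 .
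\end{equation}
Here and below $i^{\gamma}=e^{i\pi\gamma/2}$.

\subsection{Main results}

For $n\ge1$, define
\begin{equation}\label{eq:rn}
r_n=\frac1{2^n}\int_{(0,\infty)^n}(y_1\cdots y_n)^\alpha\exp\Big(-y_1-\sum_{j=1}^{n-1}|y_{j+1}-y_j|-y_n\Big)dy,
\qquad a_n=(-i^{-\alpha})^n r_n .
\end{equation}
In particular $r_1=\Gamma(\alpha+1)/2^{\alpha+2}$ and $r_2=\Gamma(2\alpha+2)/((\alpha+1)2^{2\alpha+3})$. We also set
\[
E_N(\theta)=R(\theta)-\sum_{n=1}^{N-1}a_n\theta^n,\qquad
A=2\int_0^1\sqrt{1-x^\alpha}\,dx=\frac{\sqrt\pi\,\Gamma(1+\frac1\alpha)}{\Gamma(\frac32+\frac1\alpha)} .
\]

\begin{theorem}\label{thm:main}
For all $\alpha>0$, all $N\ge1$ and all $\theta>0$,
\[
|E_N(\theta)|\le
\begin{cases}
r_N\,\theta^N, & 0<\alpha\le1,\\[3pt]
r_N\,\theta^N/\sin\frac{\pi\alpha}{2}, & 1<\alpha<2,\\[3pt]
\frac{11}{10}\,\alpha\sqrt N\;\Gamma(N\alpha)\left(A\sin\frac\pi\alpha\right)^{-N\alpha}\theta^N, & \alpha\ge2 .
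\end{cases}
\]
The coefficients satisfy
\begin{equation}\label{eq:large}
0<r_n\le\frac\alpha\pi\,\frac{\Gamma(n\alpha)}{A^{n\alpha}},\qquad\text{and}\qquad
r_n\sim\frac{\alpha}{2\pi}\,\frac{\Gamma(n\alpha)}{A^{n\alpha}}\quad\text{as }n\to\infty .
\end{equation}
\end{theorem}

Taking $N=3$ gives
\[
R(\theta)=\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta-\frac{\Gamma(2\alpha+2)}{2(\alpha+1)(2i)^{2\alpha+2}}\,\theta^2+O(\theta^3).
\]
The remainder in \eqref{eq:DL} is therefore of exact order $\theta^2$ for every $\alpha$, and no fractional power of $\theta$ occurs at any order. The next result shows that the three regimes of Theorem \ref{thm:main} are a feature of $R$ itself.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $C_N=\sup_{\theta>0}|E_N(\theta)|/(r_N\theta^N)$. If $\alpha\le1$, then $C_N=1$ for all $N$. Otherwise, as $N\to\infty$,
\[
C_N\sim
\begin{cases}
1/\sin\frac{\pi\alpha}2, & 1<\alpha<2,\\[3pt]
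\frac12\sqrt{\pi N}, & \alpha=2,\\[3pt]
\sqrt{2\pi N/\alpha}\,\left(\sin\frac\pi\alpha\right)^{-N\alpha}, & \alpha>2 .
\end{cases}
\]
\item[(ii)] Let $\theta\to0$, and truncate the series near its smallest term, that is, with $N\alpha=A\Omega+O(1)$. Then
\[
E_N(\theta)\sim
\begin{cases}
\dfrac{(-i^{-\alpha})^N}{1+i^{-\alpha}}\,\dfrac{\alpha\,e^{-A\Omega}}{\sqrt{2\pi A\Omega}}, & 0<\alpha<2,\\[10pt]
\frac i2\,e^{-A\Omega}, & \alpha=2,\\[3pt]
i\exp\left(-iA\Omega e^{-i\pi/\alpha}\right), & \alpha>2 .
\end{cases}
\]
\end{itemize}
\end{theorem}

Thus the error is bounded by the first omitted term, for all $N$ and $\theta$, if and only if $\alpha\le1$. The third bound of Theorem \ref{thm:main} is optimal up to a factor that depends only on $\alpha$.

By \eqref{eq:large}, the series $\sum a_n\theta^n$ diverges for every $\theta>0$. It nevertheless determines $R$. Let
\[
H(w)=\sum_{n\ge1}\frac{(-1)^nr_n}{\Gamma(n\alpha+1)}\,w^n,\qquad
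\zeta(w)=\frac{\sqrt{1+w/A^\alpha}-1}{\sqrt{1+w/A^\alpha}+1},\qquad \chi=\frac{\pi}{\alpha+2}.
\]

\begin{theorem}\label{thm:sum}
The series $H$ has radius of convergence $A^\alpha$, and it extends holomorphically to $\C\setminus(-\infty,-A^\alpha]$. For all $\alpha>0$ and all $\theta>0$,
\begin{equation}\label{eq:sum}
R(\theta)=i\Omega\int_0^{\infty e^{-i\chi}}e^{-i\Omega t}H(t^\alpha)\,dt=\sum_{k\ge1}H_k\,\Phi_k(\theta),
\end{equation}
where
\[
H_k=\sum_{n=1}^k\binom{k+n-1}{2n-1}\frac{(-4A^\alpha)^nr_n}{\Gamma(n\alpha+1)},\qquad
\Phi_k(\theta)=i\Omega\int_0^{\infty e^{-i\chi}}e^{-i\Omega t}\zeta(t^\alpha)^k\,dt .
\]
The tail $\sum_{k\ge N}|H_k\Phi_k(\theta)|$ is $O(\theta^N)$ as $\theta\to0$ with $N$ fixed. It is $O(\exp(-c_\theta N^{2/(\alpha+2)}))$, with $c_\theta>0$, as $N\to\infty$ with $\theta$ fixed.
\end{theorem}

In the time domain, this says that the reflected pulse is exactly a series of fractional integrals of the incident pulse, of orders $\alpha,2\alpha,3\alpha,\dots$, up to the time $AT$. See Corollary \ref{cor:time}.

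Our last result goes beyond the ramp. Call a profile $q$ \emph{admissible} if it vanishes on $(-\infty,0]$, is smooth and positive on $(0,\infty)$, is bounded near $0$, and satisfies
\begin{equation}\label{eq:adm}
\liminf_{X\to\infty}q(X)>0,\qquad |q^{(l)}(X)|\le K_l\,X^{-l}q(X)\quad(X>0,\ l\ge1).
\end{equation}
Let $R_q(\omega,\eta)$ be its reflection coefficient. We measure errors against
\[
\theta_*=\min\big(\theta,\theta^{-1/(\alpha+2)}\big),
\]
which is the size of $R$ for small $\theta$, and the size of $1+R$ for large $\theta$.

\begin{theorem}\label{thm:general}
For an admissible profile $q$ and $\alpha>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $q(X)\sim X^\alpha$ as $X\to0^+$;
\item[(b)] $R_q\sim\Gamma(\alpha+1)(2i)^{-\alpha-2}\,\theta$ as $\omega\to\infty$, for one fixed $\eta\in[0,1)$;
\item[(c)] $R_q=R(\theta)+o(\theta_*)$ as $\omega\to\infty$, uniformly in $\eta\in[0,1)$.
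\end{itemize}
Suppose moreover that, for some $\gamma>0$ and all $l\ge0$, $(q-X^\alpha)^{(l)}=O(X^{\alpha+\gamma-l})$ as $X\to0^+$. Then, for $h=c_0/(\ell\omega)\le1$ and all $\eta\in[0,1)$,
\begin{equation}\label{eq:rate}
|R_q-R(\theta)|\le C\,\theta_*\,\min\Big(\frac{h}{\sqrt{1-\eta^2}},\;h^{\frac2{\alpha+2}}\Big)^{\gamma}.
\end{equation}
\end{theorem}

If $q=X^\alpha$ near $0^+$, as for the saturating profiles $\lambda(X_+^\alpha)$ of \cite{DL}, every $\gamma$ is allowed. Since $h/\sqrt{1-\eta^2}\le\theta^{1/\alpha}$, we then get $R_q=\sum_{n<N}a_n\theta^n+O(\theta^N)$ for all $N$, uniformly in $\eta$. The explicit constants and the exponential accuracy are claimed only for the ramp.

\subsection{Related work}

The closest result is \eqref{eq:DL}. For a Schr\"odinger potential equal to $x_+^\alpha$ near the origin, which has the opposite sign to ours, O. Gannot and J. Wunsch \cite[Proposition 1.1]{GW} obtain the leading term when $0<\alpha<1$. M. V. Berry \cite{Be1} had treated integer $\alpha$.

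We reduce \eqref{eq:model} to the Weyl function of the confining potential $z^\alpha$ at complex energy. After this reduction, the mere existence of an expansion in powers of $\theta$ could also be drawn from the $A$-amplitude representation of F. Gesztesy and B. Simon \cite{GS}. The same powers of the energy appear in the physics literature on spectral determinants and $Q$-operators \cite{BLZ,DT}. Borel summability of WKB solutions is proved by G. Nemes \cite{Ne} and N. Nikolaev \cite{Ni}, among others, at points where the coefficients are holomorphic. At the interface, this condition holds only for integer $\alpha$. For $\alpha=1$, the $r_n$ are, up to explicit factors, the moments of the area under the positive part of a Brownian bridge, and their asymptotics are in S. Janson and G. Louchard \cite{JL}.

Our strategy, a dispersion relation whose density is a tunnelling rate, is borrowed from the work of B. Simon \cite{Si} and of C. M. Bender and T. T. Wu \cite{BW} on the anharmonic oscillator. The use of Stieltjes transforms to estimate remainders follows W. G. C. Boyd \cite{Bo}, and the Gaussian integral in Lemma \ref{lem:Z} is Berry's smoothing of the Stokes phenomenon \cite{Be2}. Conformal mapping of a Borel transform is a standard device in field theory \cite{LZ}. Finally, the term found for $\alpha>2$ in Theorem \ref{thm:sharp}(ii) has the form of the reflection by a complex turning point, computed for analytic media by V. L. Pokrovskii and I. M. Khalatnikov \cite{PK}.

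\section{Definitions and setup}

\subsection{Nondimensionalization}

Put $h=c_0/(\ell\omega)$ and $X=x_1/\ell$. Separating the variables $t,x_2,x_3$ in \eqref{eq:wave} leaves
\begin{equation}\label{eq:layer}
h^2u''+\left(1-\eta^2+q(X)\right)u=0,\qquad u\in C^1(\R).
\end{equation}
In the variable $x=X\sqrt{1-\eta^2}/h$, the outgoing solution is a multiple of $e^{-ix}+R_qe^{ix}$ for $x\le0$. This defines $R_q$, and gives \eqref{eq:model} for the ramp. From now on $C$ and $c$ denote positive constants, which may depend on $\alpha$.

\subsection{WKB solutions and outgoing waves}\label{sec:wkb}

We use two classical results. The first is the Liouville--Green approximation \cite[Chapter 6, \S2 and \S11]{Ol}.

\begin{lemma}\label{lem:LG}
Let $P$ be a nonvanishing function, either smooth on a real half-line or holomorphic near a complex path that goes to infinity. Put $\xi=\int P^{1/2}$ and $M=P^{-1/4}(P^{-1/4})''$. Assume that $\Re\xi$ is nondecreasing along the path, and that $V(x)=\int_x^\infty|M(y)\,dy|$ is finite. Then $u''=Pu$ has the solution $u=P^{-1/4}e^{-\xi}B$, where
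\begin{equation}\label{eq:volterra}
B(x)=1-\frac12\int_x^\infty\big(1-e^{2\xi(x)-2\xi(y)}\big)M(y)B(y)\,dy .
\end{equation}
The $n$-th term of the Neumann series of \eqref{eq:volterra} is bounded by $V^n/n!$, and both $|B-1|$ and $|P^{-1/2}B'|$ are at most $e^V-1$.
\end{lemma}

Let $Q$ be real, with $Q\ge c$, $Q'=O(Q/x)$ and $Q''=O(Q/x^2)$ near $+\infty$. With $P^{1/2}=i\sqrt Q$, the lemma gives a solution of $u''+Qu=0$ such that
\begin{equation}\label{eq:out}
u\sim Q^{-1/4}e^{-i\int\sqrt Q},\qquad u'/u\sim-i\sqrt Q\qquad(x\to+\infty).
\end{equation}
Its flux $\Im(\bar uu')$ is constant, equal to $-1$. Its nonzero multiples are called \emph{outgoing}. They are the solutions selected by limiting absorption, see \cite[Section 2.3]{DL}. Since $u$ and $\bar u$ span all solutions, the second relation in \eqref{eq:out} characterizes the outgoing ones.

The second result is the connection formula at a simple turning point \cite[Chapter 11, Theorem 3.1, and Chapter 13, \S7]{Ol}.

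\begin{lemma}\label{lem:turn}
Let $Q$ be real and smooth near $[x_0,\infty)$, negative on $[x_0,x_*)$ and positive on $(x_*,\infty)$, with $x_0<x_*$ and $Q'(x_*)>0$. Assume that $Q$ satisfies the above conditions at $+\infty$. Let $f$ be the solution of $f''+\sigma^2Qf=0$ with $f\sim Q^{-1/4}\exp(i\sigma\int_{x_*}^x\sqrt Q)$ as $x\to+\infty$. Then, as $\sigma\to+\infty$,
\[
|f(x_0)|\sim|Q(x_0)|^{-1/4}\exp\Big(\sigma\int_{x_0}^{x_*}|Q|^{1/2}\Big),\qquad
\frac{f'(x_0)}{f(x_0)}\sim-\sigma|Q(x_0)|^{1/2}.
\]
\end{lemma}

\subsection{Continuation to complex frequencies}

For $\kappa\in\C$, consider
\begin{equation}\label{eq:psi}
\psi''=(\kappa^2+z^\alpha)\psi .
\end{equation}
Every solution is holomorphic in $|\arg z|<\pi$, and is obtained by iterating
\[
\psi(z)=\psi(0)+\psi'(0)z+\int_0^z(z-t)(\kappa^2+t^\alpha)\psi(t)\,dt .
\]
In particular, its Cauchy data at $0$ are the same along all rays.

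\begin{lemma}\label{lem:psi}
Equation \eqref{eq:psi} has a nonzero solution $\psi$, unique up to a factor, which decays exponentially on the positive axis together with $\psi'$. It satisfies $\psi'/\psi\sim-z^{\alpha/2}$ as $z\to\infty$ in the closed sector $|\arg z|\le\chi$. For $\kappa$ in any disc, it can be normalized so that $\psi(0)$ and $\psi'(0)$ are holomorphic in $\kappa$.
\end{lemma}

The proof is in Appendix \ref{app:psi}. On the sector $\Sigma=\{|\arg s|\le\frac\pi2+\frac\pi\alpha\}$ of the Riemann surface of the logarithm, define
\begin{equation}\label{eq:cR}
\cR(s)=\frac{\kappa\psi(0)+\psi'(0)}{\kappa\psi(0)-\psi'(0)},\qquad\kappa=s^{\frac{\alpha}{\alpha+2}} .
\end{equation}
The sector $\Sigma$ corresponds to $\Re\kappa\ge0$, $\kappa\ne0$.

\begin{proposition}\label{prop:cR}
The function $\cR$ is holomorphic near $\Sigma$. On $\Sigma$ it satisfies $|\cR|\le1$ and $\cR(\bar s)=\overline{\cR(s)}$, and $1+\cR(s)\sim Cs^{\alpha/(\alpha+2)}$ as $s\to0$. Moreover,
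\[
R(\theta)=\cR(i\Omega)\qquad\text{for all }\theta>0 .
\]
\end{proposition}

\begin{proof}
Multiply \eqref{eq:psi} by $\bar\kappa\bar\psi$, integrate over $(0,\infty)$ and take real parts. This gives
\begin{equation}\label{eq:energy}
|\kappa\psi(0)-\psi'(0)|^2-|\kappa\psi(0)+\psi'(0)|^2=4\Re\kappa\int_0^\infty\left(|\psi'|^2+(|\kappa|^2+z^\alpha)|\psi|^2\right)dz .
\end{equation}
If the denominator of \eqref{eq:cR} vanished at a point of $\Sigma$, so would the numerator, and $\psi$ would be zero. Hence $\cR$ is holomorphic and $|\cR|\le1$. The symmetry follows from the uniqueness of $\psi$. At $\kappa=0$ we have $-\overline{\psi(0)}\psi'(0)=\int_0^\infty(|\psi'|^2+z^\alpha|\psi|^2)\,dz>0$, which gives the behavior of $1+\cR=2\kappa\psi(0)/(\kappa\psi(0)-\psi'(0))$ near $s=0$.

For $s=i\Omega$ we have $i/\kappa=\theta^{1/(\alpha+2)}e^{i\chi}$. Hence $u(x)=\psi(ix/\kappa)$ solves $u''+(1+\theta x^\alpha)u=0$ on $x>0$. By Lemma \ref{lem:psi}, $u'/u\sim-i\sqrt\theta\,x^{\alpha/2}$, so $u$ is outgoing. Therefore
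\[
R(\theta)=\frac{iu(0)+u'(0)}{iu(0)-u'(0)}=\cR(i\Omega).\qedhere
\]
\end{proof}

\subsection{The jump function and the architecture of the proof}

The rays $\arg s=\pm\pi/\alpha$ are the two sides of the negative axis in the variable $g=s^{-\alpha}$. The central object of the paper is the jump between them,
\[
J(\sigma)=\frac1i\left[\cR(\sigma e^{i\pi/\alpha})-\cR(\sigma e^{-i\pi/\alpha})\right].
\]
By Proposition \ref{prop:cR}, $J$ is holomorphic in $\Re\sigma>0$ and continuous up to the boundary, with
\begin{equation}\label{eq:J0}
|J(\sigma)|\le2,\qquad J(\sigma)=O\big(|\sigma|^{\alpha/(\alpha+2)}\big)\quad(\sigma\to0).
\end{equation}

Section \ref{sec:tunnel} computes the decay of $J$ on the positive axis. The bound \eqref{eq:J0} and the Phragm\'en--Lindel\"of principle spread this information to the half-plane with an explicit constant, so that no high-order WKB analysis is needed at the singular point. Section \ref{sec:expr} expresses $r_n$ and $E_N$ through $J$. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:bounds}, Theorem \ref{thm:sum} in Section \ref{sec:sum}, and Theorem \ref{thm:general} in Section \ref{sec:general}. Section \ref{sec:airy} compares the results with the Airy case.

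\section{Tunnelling and the decay of the jump}\label{sec:tunnel}

\begin{lemma}\label{lem:tunnel}
One has $J(\sigma)>0$ for $\sigma>0$, and $J(\sigma)\sim e^{-A\sigma}$ as $\sigma\to+\infty$.
\end{lemma}

\begin{proof}
Take $s=\sigma e^{i\pi/\alpha}$, so that $\sigma/\kappa=\sigma^{2/(\alpha+2)}e^{-i\chi}$. The function $f(x)=\psi(\sigma x/\kappa)$ solves the real equation
\begin{equation}\label{eq:barrier}
f''=\sigma^2(1-x^\alpha)f,\qquad x>0,
\end{equation}
and $f'/f\sim i\sigma x^{\alpha/2}$ by Lemma \ref{lem:psi}. Thus $\bar f$ is outgoing, and we can normalize $f$ as in Lemma \ref{lem:turn}, with $Q=x^\alpha-1$ and $x_*=1$. Then $\Im(\bar ff')=\sigma$, and
\begin{equation}\label{eq:JW}
J(\sigma)=2\Im\frac{\sigma f(0)+f'(0)}{\sigma f(0)-f'(0)}=\frac{4\sigma^2}{|W|^2}>0,\qquad W=\sigma f(0)-f'(0).
\end{equation}
The number $W$ is the Wronskian $fw'-f'w$, where $w$ solves \eqref{eq:barrier} with $w(0)=1$ and $w'(0)=\sigma$. We evaluate it at $x=\frac12$.

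On $[0,\frac12]$, put $k=\sqrt{1-x^\alpha}$, $\phi=\int_0^xk$ and $\rho=k'/(2k)$. The function $\rho$ is integrable for every $\alpha>0$. Define $b_\pm$ by
\[
w=k^{-1/2}e^{\sigma\phi}(b_++b_-),\qquad w'=\sigma k^{1/2}e^{\sigma\phi}(b_+-b_-).
\]
Then $b_+'=\rho b_-$ and $b_-'=\rho b_+-2\sigma kb_-$, with $b_+(0)=1$ and $b_-(0)=0$. In integral form,
\[
b_+(x)=1+\int_0^x\rho\,b_-\,dy,\qquad b_-(x)=\int_0^xe^{-2\sigma(\phi(x)-\phi(y))}\rho\,b_+\,dy .
\]
Gronwall's lemma bounds $b_\pm$ uniformly in $\sigma$. Dominated convergence then gives first $b_-\to0$, and next $b_+\to1$, pointwise as $\sigma\to\infty$. So at $x=\frac12$ we have $w\sim k^{-1/2}e^{\sigma\phi}$ and $w'/w\sim\sigma k$. Lemma \ref{lem:turn} with $x_0=\frac12$ yields
\[
|W|=|fw|\,\Big|\frac{w'}w-\frac{f'}f\Big|\sim2\sigma\exp\Big(\sigma\int_0^1\sqrt{1-x^\alpha}\,dx\Big)=2\sigma e^{A\sigma/2}.
\]
We conclude by \eqref{eq:JW}.
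\end{proof}

\begin{proposition}\label{prop:J}
For $\Re\sigma\ge0$,
\begin{equation}\label{eq:Jbound}
|J(\sigma)|\le2e^{-A\Re\sigma}.
\end{equation}
Moreover $e^{A\sigma}J(\sigma)\to1$ as $\sigma\to\infty$, uniformly in each sector $|\arg\sigma|\le\beta<\pi/2$.
\end{proposition}

\begin{proof}
The function $F(\sigma)=e^{A\sigma}J(\sigma)$ is of exponential type in the half-plane. It is bounded by $2$ on the imaginary axis by \eqref{eq:J0}, and it is bounded on the positive axis by Lemma \ref{lem:tunnel}. The Phragm\'en--Lindel\"of principle \cite[\S5.61]{Ti} in each quadrant shows that $F$ is bounded. The same principle in the half-plane then gives $|F|\le2$. As $t\to+\infty$, the uniformly bounded functions $F(t\,\cdot)$ tend to $1$ on the positive axis. By Vitali's theorem they tend to $1$ locally uniformly in $\Re\sigma>0$.
\end{proof}

\section{Exact expression of the reflection coefficient}\label{sec:expr}

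\subsection{A dispersion relation}

\begin{proposition}\label{prop:disp}
For $|\arg s|<\pi/\alpha$,
\begin{equation}\label{eq:disp}
1+\cR(s)=\frac{\alpha}{2\pi}\int_0^\infty\frac{J(\sigma)}{1+(\sigma/s)^\alpha}\,\frac{d\sigma}{\sigma}.
\end{equation}
With the convention $r_0=1$, one has for all $n\ge0$
\begin{equation}\label{eq:moments}
r_n=\frac{\alpha}{2\pi}\int_0^\infty J(\sigma)\,\sigma^{n\alpha-1}\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
The function $g\mapsto1+\cR(g^{-1/\alpha})$ is holomorphic and bounded in $\C\setminus(-\infty,0]$, and it is $O(|g|^{-1/(\alpha+2)})$ at infinity. At $g=-\sigma^{-\alpha}$, its upper boundary value minus its lower one is $-iJ(\sigma)$. Cauchy's formula on a keyhole contour gives
\[
1+\cR(g^{-1/\alpha})=\frac1{2\pi}\int_0^\infty\frac{J(\tau^{-1/\alpha})}{\tau+g}\,d\tau ,
\]
which is \eqref{eq:disp}.

To identify the moments, let $s>0$ and $g=s^{-\alpha}$. The function $\psi(y/\kappa)$ solves $u''=(1+gy^\alpha)u$. By \eqref{eq:cR}, a multiple of it extends to a real solution $u$ of $u''=(1+gy_+^\alpha)u$ on $\R$, equal to $e^{-y}+\cR(s)e^y$ for $y\le0$. For $y\ge0$,
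\[
-u(y)u'(y)=\int_y^\infty\left(u'^2+(1+gt^\alpha)u^2\right)dt>0 .
\]
Since $u(0)-u'(0)=2$, it follows that $u>0$ on $[0,\infty)$. The difference $u-e^{-y}$ decays at both ends of $\R$, so
\begin{equation}\label{eq:LS}
u=e^{-y}-gKu,\qquad Kf(y)=\frac12\int_0^\infty e^{-|y-t|}\,t^\alpha f(t)\,dt .
\end{equation}
In particular $0<u\le e^{-y}$ on $[0,\infty)$. Iterate \eqref{eq:LS} and evaluate at $y=0$. As $(K^ne^{-y})(0)=r_n$ by \eqref{eq:rn}, we find
\[
\Big|1+\cR(s)-\sum_{n=0}^{N-1}(-g)^nr_n\Big|=g^N(K^Nu)(0)\le r_Ng^N .
\]
On the other hand, insert
\begin{equation}\label{eq:geom}
\frac1{1+z}=\sum_{n=0}^{N-1}(-z)^n+\frac{(-z)^N}{1+z},\qquad z=(\sigma/s)^\alpha,
\end{equation}
in \eqref{eq:disp}. This gives a second asymptotic expansion in powers of $-g$ as $g\to0^+$, whose coefficients are the right-hand sides of \eqref{eq:moments}. The two expansions must agree.
\end{proof}

\subsection{The remainder}

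The physical point $s=i\Omega$ lies in the sector of validity of \eqref{eq:disp} only when $\alpha<2$. In general we have to rotate the contour. For odd $k\ge1$, put
\[
\beta_k=\frac\pi2-\frac{k\pi}\alpha .
\]

\begin{proposition}\label{prop:rem}
Let $N\ge1$ and $\theta>0$, and let $\beta\in(-\frac\pi2,\frac\pi2)$ be different from all the $\beta_k$. Then
\begin{equation}\label{eq:rem}
E_N(\theta)=(-i^{-\alpha}\theta)^N\frac{\alpha}{2\pi}\int_0^{\infty e^{i\beta}}\frac{J(\sigma)\,\sigma^{N\alpha-1}}{1+i^{-\alpha}\theta\sigma^\alpha}\,d\sigma
\;+\;i\sum_{k\ \mathrm{odd},\ \beta_k>\beta}J(\Omega e^{i\beta_k}).
\end{equation}
\end{proposition}

\begin{proof}
For $|\beta|<\pi/2$, the bound \eqref{eq:Jbound} shows that
\[
I_\beta(s)=\frac{\alpha}{2\pi}\int_0^{\infty e^{i\beta}}\frac{\left(-(\sigma/s)^\alpha\right)^N}{1+(\sigma/s)^\alpha}\,J(\sigma)\,\frac{d\sigma}\sigma
\]
is holomorphic in the sector $|\arg s-\beta|<\pi/\alpha$, which is contained in $\Sigma$. If $s$ lies in two such sectors, there is no pole between the two rays of integration, and the two integrals agree. By Proposition \ref{prop:disp} and \eqref{eq:geom},
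\[
I_0(s)=\cR(s)-\sum_{n=1}^{N-1}(-1)^nr_ns^{-n\alpha}.
\]
By analytic continuation, the same holds for each $I_\beta$ in its sector. Taking $s=i\Omega$ proves \eqref{eq:rem} for $\beta>\beta_1$.

Now keep $s=i\Omega$ and lower the ray. It crosses simple poles at the points $\sigma=\Omega e^{i\beta_k}$, where the integrand of $I_\beta$, including the factor $\alpha/2\pi$, has residue $-J(\sigma)/2\pi$. The integral on the upper ray equals the integral on the lower ray minus $2\pi i$ times the residues. This gives \eqref{eq:rem} in general.
\end{proof}

\section{Sharp bounds for $R$}\label{sec:bounds}

In this section $\nu=N\alpha$. We let $d_\alpha=\inf_{\rho\ge0}|1+i^{-\alpha}\rho|$. Thus $d_\alpha=1$ if $\cos\frac{\pi\alpha}2\ge0$, and $d_\alpha=|\sin\frac{\pi\alpha}2|$ otherwise. It vanishes only for $\alpha=2,6,10,\dots$

\subsection{Explicit bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
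The inequalities in \eqref{eq:large} follow from \eqref{eq:moments} and \eqref{eq:Jbound}. The asymptotic relation follows because $e^{A\sigma}J(\sigma)$ is bounded and tends to $1$, while the mass of the probability density $A^{n\alpha}\sigma^{n\alpha-1}e^{-A\sigma}/\Gamma(n\alpha)$ escapes to infinity.

\emph{First case: $\alpha<2$.} Since $\beta_1<0$, formula \eqref{eq:rem} holds with $\beta=0$ and no residue. As $J>0$, \eqref{eq:moments} gives $|E_N|\le r_N\theta^N/d_\alpha$.

\emph{Second case: $\alpha\ge2$.} Let $\mathcal B=\alpha\sqrt N\,\Gamma(\nu)(A\sin\frac\pi\alpha)^{-\nu}\theta^N$. Take $\beta=\beta_1-\eps$ with $\eps=1/(\alpha\sqrt N)$, so that only $k=1$ occurs in \eqref{eq:rem}. On the ray, $i^{-\alpha}\sigma^\alpha$ has argument $-\pi-N^{-1/2}$, and hence
\[
|1+i^{-\alpha}\theta\sigma^\alpha|\ge\sin(N^{-1/2})\ge N^{-1/2}\sin1 .
\]
Also $\cos\beta=\sin(\frac\pi\alpha+\eps)\ge\sin\frac\pi\alpha\cos\eps$, and $(\cos\eps)^\nu\ge1-\nu\eps^2/2\ge\frac34$. By \eqref{eq:Jbound}, the integral term is at most
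\[
\frac\alpha\pi\,\frac{\sqrt N}{\sin 1}\,\frac{\Gamma(\nu)\,\theta^N}{(A\cos\beta)^\nu}\le\frac{4}{3\pi\sin1}\,\mathcal B\le0.51\,\mathcal B .
\]
The residue term is at most $2e^{-t}$, where $t=A\Omega\sin\frac\pi\alpha$. Stirling's lower bound for $\Gamma(\nu)$ gives
\[
2e^{-t}\le2(\nu/e)^\nu t^{-\nu}\le\sqrt{2\nu/\pi}\;\Gamma(\nu)\,t^{-\nu}=\sqrt{2/(\pi\alpha)}\;\mathcal B\le0.57\,\mathcal B .
\]
The sum of the two terms is less than $\frac{11}{10}\mathcal B$.
\end{proof}

\subsection{Optimality}

For all small $\beta>0$, formula \eqref{eq:rem} reads
\begin{equation}\label{eq:split}
E_N(\theta)=a_N\theta^NZ_N(\theta)+U(\Omega),
\end{equation}
where
\[
Z_N(\theta)=\frac{\alpha}{2\pi r_N}\int_0^{\infty e^{i\beta}}\frac{J(\sigma)\,\sigma^{\nu-1}}{1+i^{-\alpha}\theta\sigma^\alpha}\,d\sigma,\qquad
U(\Omega)=i\sum_{k\ \mathrm{odd},\ k<\alpha/2}J(\Omega e^{i\beta_k}).
\]
The term $U$ does not depend on $N$, and it is zero for $\alpha\le2$.

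\begin{lemma}\label{lem:Z}
As $N\to\infty$, the following hold uniformly in $\theta>0$.
\begin{itemize}
\item[(i)] If $d_\alpha>0$, then
\[
Z_N=\frac{1+o(1)}{1+i^{-\alpha}\rho},\qquad\rho=\Big(\frac{\nu}{A\Omega}\Big)^\alpha .
\]
\item[(ii)] If $d_\alpha=0$, then
\[
Z_N=\frac{\sqrt\nu}\alpha\big(G(x)+o(1)\big),\qquad x=\sqrt\nu\,\log\frac{A\Omega}\nu,\qquad G(x)=i\int_0^\infty e^{-ixt-t^2/2}\,dt .
\]
\end{itemize}
In both cases $Z_N=O(\sqrt N)$.
\end{lemma}

\begin{proof}
(i) We may take $\beta=0$. Let $\mathbb E$ denote the mean for the probability measure $\frac{\alpha}{2\pi r_N}J(\sigma)\sigma^{\nu-1}d\sigma$, and let $Y=(A\sigma/\nu)^\alpha$. Then $\theta\sigma^\alpha=\rho Y$, and
\[
\left|(1+i^{-\alpha}\rho)Z_N-1\right|=\Big|\mathbb E\Big[\frac{i^{-\alpha}\rho Y}{1+i^{-\alpha}\rho Y}\,(Y^{-1}-1)\Big]\Big|\le d_\alpha^{-1}\,\mathbb E|Y^{-1}-1| .
\]
By \eqref{eq:large}, $\mathbb E\,Y^{-j}=(\nu/A)^{j\alpha}r_{N-j}/r_N\to1$ for $j=1,2$. Hence $\mathbb E(Y^{-1}-1)^2\to0$.

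(ii) Here $i^{-\alpha}=-1$. Take $\beta=\nu^{-1/2}$, and write $\sigma=(\nu/A)e^{v/\sqrt\nu}$ with $v\in\R+i$. Then
\[
Z_N=\int_{\R+i}\frac{\varphi_N(v)\,dv}{1-e^{\alpha(v-x)/\sqrt\nu}},\qquad
\varphi_N(v)=\frac{\alpha\Gamma(\nu)}{2\pi r_NA^\nu}\cdot e^{A\sigma}J(\sigma)\cdot\frac{(A\sigma)^\nu e^{-A\sigma}}{\sqrt\nu\,\Gamma(\nu)} .
\]
The first two factors of $\varphi_N$ are uniformly bounded and tend to $1$ for each $v$, by \eqref{eq:large} and Proposition \ref{prop:J}. The third tends pointwise to $\varphi(v)=e^{-v^2/2}/\sqrt{2\pi}$, by Stirling's formula. Its norm in $L^1(\R+i)$ is $(\cos\nu^{-1/2})^{-\nu}$, which tends to $e^{1/2}=\|\varphi\|_{L^1(\R+i)}$. By Scheff\'e's lemma and dominated convergence, $\varphi_N\to\varphi$ in $L^1(\R+i)$.

The function $(1-e^z)^{-1}+z^{-1}$ is bounded in the strip $|\Im z|\le1$, and $|x-v|\ge1$. Therefore, uniformly in $x\in\R$,
\[
\frac{\alpha}{\sqrt\nu}\,Z_N=\int_{\R+i}\frac{\varphi(v)}{x-v}\,dv+o(1).
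\]
The last integral is $G(x)$, because $(x-v)^{-1}=i\int_0^\infty e^{-it(x-v)}dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:large} and Stirling's formula,
\begin{equation}\label{eq:least}
r_N\sim\frac{\alpha}{\sqrt{2\pi\nu}}\Big(\frac{\nu}{eA}\Big)^\nu,\qquad\text{so that}\qquad
r_N\theta^N\sim\frac{\alpha\,e^{-A\Omega}}{\sqrt{2\pi A\Omega}}\quad\text{if }\nu=A\Omega+O(1).
\end{equation}
In the regime $\nu=A\Omega+O(1)$, we also have $\rho\to1$ and $x\to0$ in Lemma \ref{lem:Z}.

\emph{First case: $\alpha<2$.} Theorem \ref{thm:main} gives $C_N\le1/d_\alpha$. It also gives $E_N\sim a_N\theta^N$ as $\theta\to0$, hence $C_N\ge1$. So $C_N=1$ for $\alpha\le1$. Since $U=0$ and $\rho$ takes all positive values, Lemma \ref{lem:Z}(i) gives $C_N\to1/d_\alpha$. Part (ii) follows from \eqref{eq:split}, \eqref{eq:least} and $\rho\to1$.

\emph{Second case: $\alpha=2$.} Here $U=0$ and $a_N=r_N$. The maximum of $|G|$ is attained at $x=0$, where $G(0)=i\sqrt{\pi/2}$. Hence $C_N\sim\frac12\sqrt{2N}\sqrt{\pi/2}=\frac12\sqrt{\pi N}$. In part (ii), we get $E_N\sim\frac12r_N\theta^N\sqrt\nu\,G(0)\sim\frac i2e^{-A\Omega}$.

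\emph{Third case: $\alpha>2$.} The numbers $\cos\beta_k=\sin\frac{k\pi}\alpha$ increase strictly with $k$ for $k<\alpha/2$. By Proposition \ref{prop:J}, $U$ is bounded, and as $\Omega\to\infty$,
\[
U(\Omega)\sim i\exp(-A\Omega e^{i\beta_1})=i\exp(-iA\Omega e^{-i\pi/\alpha}),\qquad|U(\Omega)|\sim e^{-A\Omega\sin(\pi/\alpha)} .
\]
In part (ii), the first term of \eqref{eq:split} is $O(e^{-A\Omega})$, so it is negligible. For part (i), note that $\Omega^\nu e^{-A\Omega\sin(\pi/\alpha)}$ is largest at $\Omega=\nu/(A\sin\frac\pi\alpha)$, which tends to infinity. Consequently
\[
\sup_{\Omega>0}\frac{\Omega^\nu|U(\Omega)|}{r_N}\sim\frac1{r_N}\Big(\frac{\nu}{eA\sin\frac\pi\alpha}\Big)^\nu\sim\frac{\sqrt{2\pi\nu}}{\alpha}\Big(\sin\frac\pi\alpha\Big)^{-\nu}.
\]
This supremum grows exponentially, and it differs from $C_N$ by at most $\sup_\theta|Z_N|=O(\sqrt N)$.
\end{proof}

\section{Summation of the series}\label{sec:sum}

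\begin{lemma}\label{lem:mu}
There is a measure $\mu$ on $[A,\infty)$, of finite total variation $\|\mu\|$, such that
\[
\frac{\alpha}{2\pi}\frac{J(\sigma)}\sigma=\int_A^\infty\tau e^{-\sigma\tau}\,d\mu(\tau),\qquad\sigma>0 .
\]
\end{lemma}

\begin{proof}
Let $b=\min(\frac14,\frac\alpha{\alpha+2})$. By \eqref{eq:J0} and \eqref{eq:Jbound}, the function $F(\sigma)=e^{A\sigma}J(\sigma)/\sigma$ is bounded by $C|\sigma|^{b-1}$ in $\Re\sigma>0$. It thus belongs to the Hardy space $H^2$ of each half-plane $\Re\sigma>\eps$, with squared norm at most $C\eps^{2b-1}$. By the Paley--Wiener theorem, $F$ is the Laplace transform of a function $j$ on $(0,\infty)$, and $\int_0^\infty e^{-2\eps\tau}|j|^2d\tau\le C\eps^{2b-1}$. Taking $\eps=1/L$ and using the Cauchy--Schwarz inequality, we get $\int_0^L|j|\le CL^{1-b}$. Summing over dyadic intervals shows that $d\mu=\frac{\alpha}{2\pi}j(\tau-A)\,d\tau/\tau$ has finite total variation.
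\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The radius of convergence is given by \eqref{eq:large}. By \eqref{eq:moments} and Lemma \ref{lem:mu}, $r_n=\Gamma(n\alpha+1)\int\tau^{-n\alpha}d\mu$ for $n\ge0$. Hence
\begin{equation}\label{eq:H}
1+H(w)=\int_A^\infty\frac{d\mu(\tau)}{1+w\tau^{-\alpha}} .
\end{equation}
This extends $H$ to $\C\setminus(-\infty,-A^\alpha]$, and shows that $H$ is bounded in each sector $|\arg w|\le\pi-\eps$. For $s>0$, insert Lemma \ref{lem:mu} in \eqref{eq:disp} and substitute $\sigma=st/\tau$. Fubini's theorem and \eqref{eq:H} give
\begin{equation}\label{eq:laplace}
\cR(s)=s\int_0^\infty e^{-st}H(t^\alpha)\,dt ,
\end{equation}
and this extends to $\Re s>0$. Since $\chi<\min(\frac\pi2,\frac\pi\alpha)$, for $s>0$ we may rotate the path to $\arg t=-\chi$. The rotated integral is holomorphic for $|\arg s-\chi|<\pi/2$. Setting $s=i\Omega$ gives the first equality in \eqref{eq:sum}.

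The map $\zeta$ sends the cut plane conformally onto the unit disc, with inverse $w=4A^\alpha\zeta/(1-\zeta)^2$. Since $\zeta^n(1-\zeta)^{-2n}=\sum_{k\ge n}\binom{k+n-1}{2n-1}\zeta^k$, we have $H=\sum_kH_k\zeta^k$ in the disc. Writing $(A/\tau)^\alpha=\sin^2(\vartheta/2)$, we find
\[
\frac1{1+w\tau^{-\alpha}}=\frac{(1-\zeta)^2}{1-2\zeta\cos\vartheta+\zeta^2}=1-4\sin^2\frac\vartheta2\,\sum_{k\ge1}\frac{\sin k\vartheta}{\sin\vartheta}\,\zeta^k .
\]
So \eqref{eq:H} gives $|H_k|\le4k\|\mu\|$.

Let $t=re^{-i\chi}$, $\zeta=\zeta(t^\alpha)$ and $p=\sqrt{1+(t/A)^\alpha}$. Then $|\arg p|\le\alpha\chi/2<\pi/2$, and $|p|$ is comparable to $(1+r)^{\alpha/2}$. From $\zeta=(t/A)^\alpha/(1+p)^2$ and $1-|\zeta|^2=4\Re p/|1+p|^2$, we get
\[
|\zeta|\le(r/A)^\alpha,\qquad1-|\zeta|\ge c\,(1+r)^{-\alpha/2}.
\]
As $\sum_{k\ge N}k|\zeta|^k\le N|\zeta|^N(1-|\zeta|)^{-2}$, termwise integration is legitimate, and
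\[
\sum_{k\ge N}|H_k\Phi_k(\theta)|\le CN\Omega\int_0^\infty e^{-\Omega r\sin\chi}(1+r)^\alpha\min\Big((r/A)^{N\alpha},\,e^{-cN(1+r)^{-\alpha/2}}\Big)dr .
\]
The first entry of the minimum gives $O(\theta^N)$ as $\theta\to0$. The second gives the stated rate in $N$, after splitting the integral at $r=N^{2/(\alpha+2)}$.
\end{proof}

Consider now a plane pulse with a fixed angle of incidence, whose trace on the interface is $f\in L^2(\R)$, with $f=0$ for $t<0$. The trace $f_r$ of the reflected pulse is obtained by applying the Fourier multiplier $R$, extended to $\omega<0$ by complex conjugation. Let $I^\nu f(t)=\Gamma(\nu)^{-1}\int_0^t(t-t')^{\nu-1}f(t')\,dt'$, and recall $T$ from \eqref{eq:theta}.

\begin{corollary}\label{cor:time}
For every $t_0<AT$,
\[
f_r=\sum_{n\ge1}(-1)^nr_n\,T^{-n\alpha}\,I^{n\alpha}f\qquad\text{in }L^2(0,t_0).
\]
The time $AT$ cannot be replaced by a larger one.
\end{corollary}

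\begin{proof}
The multiplier is the boundary value of $\cR(sT)$, which is bounded and holomorphic in $\Re s>0$. So $f_r$ vanishes for $t<0$, and its Laplace transform is that of $f$ times $\cR(sT)$. By \eqref{eq:laplace}, $I^1f_r$ is the convolution of $f$ with $H((t/T)^\alpha)$. The norm of $I^\nu$ on $L^2(0,t_0)$ is at most $t_0^\nu/\Gamma(\nu+1)$. Hence the series in the statement converges, and its image under $I^1$ is the same convolution. Finally, if $f=1$ on $(0,t_1)$ with $t_1>AT$, the series is that of $H((t/T)^\alpha)$, which diverges for $AT<t<t_1$.
\end{proof}

\section{General profiles and grazing incidence}\label{sec:general}

The comparison with the ramp rests on a stability estimate, in which the perturbation is allowed to grow polynomially.

\begin{lemma}\label{lem:stab}
Let $m\ge1$ be an integer. Let $Q_0$ and $Q_1$ be real and smooth on $(0,\infty)$, with $|Q_j|\le K_0$ on $(0,1]$, and
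\[
K_0^{-1}\le Q_j\le K_0y^m,\qquad|Q_j^{(l)}|\le K_l\,y^{-l}Q_j\qquad(y\ge1,\ l\ge1).
\]
Put
\[
\eps=\sup_{(0,1]}|Q_1-Q_0|+\max_{0\le l\le2m+3}\ \sup_{y\ge1}\ y^{l-m}\big|(Q_1-Q_0)^{(l)}(y)\big| .
\]
Let $p_j=u_j'/u_j$, where $u_j$ is an outgoing solution of $u''+Q_ju=0$. Then
\[
\Im p_j(0)\le-c,\qquad|p_1(0)-p_0(0)|\le C\eps ,
\]
where $c$ and $C$ depend only on $m$ and the $K_l$.
\end{lemma}

The proof is in Appendix \ref{app:stab}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{(a) implies (c).} Let $h\le1$. We rescale by the length $\delta>0$ defined by $\delta^2(1-\eta^2+\delta^\alpha)=h^2$, which remains small at grazing incidence:
\begin{equation}\label{eq:delta}
\delta\le\min\big(h(1-\eta^2)^{-1/2},\,h^{2/(\alpha+2)}\big)\le1 .
\end{equation}
Put $X=\delta y$, $q_\delta(y)=\delta^{-\alpha}q(\delta y)$, $b=\delta^{\alpha+2}/h^2\in(0,1)$ and $k_0=\sqrt{1-b}$. For $y>0$, equation \eqref{eq:layer} becomes $u''+Q_ju=0$, with
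\[
Q_0=1-b+b\,y^\alpha\quad\text{for the ramp},\qquad Q_1=1-b+b\,q_\delta\quad\text{for }q .
\]
For $y<0$ the wave number is $k_0$. One checks that $\theta=b\,k_0^{-\alpha-2}$. Hence $b\le\theta$ and $k_0\le\theta^{-1/(\alpha+2)}$, and so $bk_0\le\theta_*$.

By \eqref{eq:adm} with $l=1$, the profile grows at most polynomially. With (a), this gives an integer $m\ge\alpha+1$ such that
\[
c\min(X,1)^\alpha\le q(X)\le C(X^\alpha+X^{m-1}).
\]
Therefore $q_\delta\le C$ on $(0,1]$, while for $y\ge1$,
\[
c\le q_\delta\le Cy^{m-1},\qquad|q_\delta^{(l)}|\le K_l\,y^{-l}q_\delta .
\]
So Lemma \ref{lem:stab} applies with constants independent of $h$ and $\eta$. The two reflection coefficients are $(ik_0+p_j(0))/(ik_0-p_j(0))$, and hence
\begin{equation}\label{eq:compare}
|R_q-R(\theta)|=\frac{2k_0\,|p_1(0)-p_0(0)|}{|ik_0-p_0(0)|\,|ik_0-p_1(0)|}\le Ck_0\,\eps\le C\theta_*\,\frac\eps b .
\end{equation}
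The ratio $\eps/b$ involves only $q_\delta-y^\alpha$. As $\delta\to0$, this difference tends to $0$ uniformly on bounded sets, by (a). Its derivatives of all orders are uniformly bounded on compact subsets of $(0,\infty)$, so they also tend to $0$ there. For $y\ge1$ we have $y^{l-m}|(q_\delta-y^\alpha)^{(l)}|=O(1/y)$, uniformly in $\delta$. Thus $\eps/b\to0$ as $\delta\to0$, and (c) follows from \eqref{eq:delta} and \eqref{eq:compare}.

Under the additional hypothesis of the theorem, take also $m\ge\alpha+\gamma$. Then $|(q-X^\alpha)^{(l)}|\le C(X^{\alpha+\gamma}+X^m)X^{-l}$ for all $X>0$ and $l\le2m+3$. This gives $\eps/b\le C\delta^\gamma$, and \eqref{eq:rate} follows.

\emph{(c) implies (b).} This is immediate from Theorem \ref{thm:main}.

\emph{(b) implies (a).} Let $\tilde q=q/(1-\eta^2)$. For $\Re s\ge0$, $s\ne0$, let $u$ be the solution of $u''=s^2(1+\tilde q)u$ given on $[1,\infty)$ by Lemma \ref{lem:LG}, with $P^{1/2}=s\sqrt{1+\tilde q}$. Its Cauchy data at $0$ are continuous in $s$, and holomorphic for $\Re s>0$. Put
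\[
F(s)=\frac{su(0)+u'(0)}{su(0)-u'(0)} .
\]
The denominator does not vanish, and $|F|\le1$. This follows as in \eqref{eq:energy} when $\Re s>0$, and from the sign of the flux when $\Re s=0$. Also $F(\bar s)=\overline{F(s)}$ and $F(i\sqrt{1-\eta^2}/h)=R_q$. So (b) says that
\begin{equation}\label{eq:limit}
s^\alpha F(s)\to-\frac{r_1}{1-\eta^2}
\end{equation}
as $s\to\pm i\infty$. The function $s^\alpha F$ has polynomial growth. By the Phragm\'en--Lindel\"of theorems \cite[\S\S5.61--5.64]{Ti}, it is bounded, and \eqref{eq:limit} also holds as $s\to+\infty$.

Let $s>0$, and normalize $u=e^{-sX}+Fe^{sX}$ for $X\le0$. As in the proof of Proposition \ref{prop:disp}, we have $0<u\le e^{-sX}$ on $[0,\infty)$, and
\[
u=e^{-sX}-\mathcal Ku,\qquad F=-(\mathcal Ku)(0),\qquad\mathcal Kf(X)=\frac s2\int_0^\infty e^{-s|X-t|}\,\tilde q(t)f(t)\,dt .
\]
The function $u$ is convex, with $u(0)=1+F\to1$ and $u'(0)\ge-2s$. So $u\ge\frac14$ on $[0,\frac1{4s}]$ for large $s$, and
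\[
s\int_0^{1/(4s)}q\,dX\le C|F(s)|\le Cs^{-\alpha}.
\]
By \eqref{eq:adm}, $q$ varies by a bounded factor on each interval $[X/2,X]$. Hence $q\le CX^\alpha$ near $0$, and $q\le C(X^\alpha+X^m)$ everywhere, for some $m\ge\alpha$. After the scaling $X=y/s$, this gives
\[
0\le(\mathcal K^2u)(0)\le(\mathcal K^2e^{-sX})(0)=O(s^{-2\alpha}).
\]
So $F=-(\mathcal Ke^{-sX})(0)+O(s^{-2\alpha})$, and \eqref{eq:limit} becomes
\[
\int_0^\infty e^{-2sX}q(X)\,dX\sim\frac{\Gamma(\alpha+1)}{(2s)^{\alpha+1}},\qquad s\to+\infty .
\]
Since $q\ge0$, Karamata's Tauberian theorem gives $\int_0^Xq\sim X^{\alpha+1}/(\alpha+1)$ as $X\to0$. The functions $q_\delta$ are uniformly bounded and equicontinuous on $[1,2]$, and $\int_1^yq_\delta\to\int_1^yt^\alpha dt$ as $\delta\to0$. So $q_\delta\to y^\alpha$ uniformly on $[1,2]$. At $y=1$, this is (a).
\end{proof}

\section{The Airy case $\alpha=1$}\label{sec:airy}

The linear ramp offers an independent check of the coefficients. Here $\psi(z)=Ai(z+\kappa^2)$, $s=\kappa^3$ and $A=\frac43$. The classical expansion
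\[
-\frac{Ai'(\kappa^2)}{\kappa\,Ai(\kappa^2)}=1+\frac1{4s}-\frac5{32s^2}+\frac{15}{64s^3}+O(s^{-4}),
\]
inserted in \eqref{eq:cR}, gives $r_1=\frac18$, $r_2=\frac3{32}$ and $r_3=\frac{71}{512}$. The first two values agree with the formulas that follow \eqref{eq:rn}. Numerically the three values are $0.125$, $0.094$ and $0.139$, and the asymptotic formula in \eqref{eq:large} already gives $0.119$, $0.090$ and $0.134$. Theorem \ref{thm:main} yields, for all $\theta>0$ and with the best constants,
\[
\Big|R(\theta)-\frac i8\,\theta\Big|\le\frac3{32}\,\theta^2,\qquad
\Big|R(\theta)-\frac i8\,\theta+\frac3{32}\,\theta^2\Big|\le\frac{71}{512}\,\theta^3 .
\]

\appendix

\section{Construction of the decaying solution}\label{app:psi}

We prove Lemma \ref{lem:psi}. Let $|\kappa|<L$, and let $D=\{|\arg z|\le\chi,\ |z|^\alpha\ge2L^2\}$. In the variable $w=z^{(\alpha+2)/2}$, the set $D$ is the closed right half-plane minus a disc centered at $0$. So it contains the half-line $w+[0,\infty)$ issued from any of its points. We apply Lemma \ref{lem:LG} on these paths, with $P^{1/2}=z^{\alpha/2}(1+\kappa^2z^{-\alpha})^{1/2}$. The derivative
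\[
\frac{d\xi}{dw}=\frac2{\alpha+2}\,(1+\kappa^2z^{-\alpha})^{1/2}
\]
has positive real part, so $\Re\xi$ increases along each path. Moreover,
\[
|M\,dz|\le C|z|^{-2-\alpha/2}|dz|\le C|w|^{-2}|dw|,
\]
so $V=O(1/|w|)$. The terms of the Neumann series of \eqref{eq:volterra} are continuous on $D$, and holomorphic in its interior and in $\kappa$. The series converges uniformly. Hence $\psi=P^{-1/4}e^{-\xi}B$ is a single solution of \eqref{eq:psi} on $D$, holomorphic in $\kappa$, and
\[
\frac{\psi'}{\psi}=-P^{1/2}\big(1+O(V)\big)-\frac{P'}{4P}\sim-z^{\alpha/2}\qquad(z\to\infty\text{ in }D).
\]
On the positive axis, $\psi$ and $\psi'$ decay exponentially. Solving \eqref{eq:psi} back to $z=0$ preserves holomorphy in $\kappa$. Two decaying solutions have zero Wronskian, which gives uniqueness. \qed

\section{Proof of the stability estimate}\label{app:stab}

We prove Lemma \ref{lem:stab}. All constants depend only on $m$ and the $K_l$.

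\paragraph{Size of the outgoing solutions.}
Normalize $u_j$ by \eqref{eq:out}. Since $M=O(y^{-2})$, Lemma \ref{lem:LG} gives $|u_j|\le CQ_j^{-1/4}$ and $|u_j'|\le CQ_j^{1/4}$ for $y\ge1$. By the equation, $u_j$ and $u_j'$ are bounded on $[0,1]$. The flux is $-1$, so $|u_j||u_j'|\ge1$. Hence $|u_j|$ is comparable to $Q_j^{-1/4}$ on $[1,\infty)$, and to $1$ on $[0,1]$. In particular $\Im p_j(0)=-|u_j(0)|^{-2}\le-c$.

\paragraph{Approximate solutions of the Riccati equation.}
For $0\le\tau\le1$ and $y\ge1$, let $Q=Q_0+\tau(Q_1-Q_0)$ and $k=\sqrt Q$. We consider expressions $F$ that are polynomial in $k^{\pm1}$ and in the $y$-derivatives of $Q$. Given a positive weight $w$, write $F\in\cS(w)$ if
\[
|\partial_y^lF|\le Cy^{-l}w,\qquad|\partial_y^l\partial_\tau F|\le C\eps\,y^{m-l}w
\]
for all $l\ge0$ such that $\partial_y^lF$ involves derivatives of $Q$ of order at most $2m+3$. The hypotheses give $Q\in\cS(Q)$, and hence $k^{\pm1}\in\cS(k^{\pm1})$. Weights multiply under products, and $\partial_y$ maps $\cS(w)$ to $\cS(w/y)$.

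To a function $\tilde p$ we associate the residual $\rho=\tilde p'+\tilde p^2+Q$. Start with $\tilde p=-ik-k'/(2k)$. Then
\[
\tilde p+ik\in\cS(y^{-1}),\qquad\rho=\Big(\frac{k'}{2k}\Big)^2-\Big(\frac{k'}{2k}\Big)'\in\cS(y^{-2}).
\]
If $\rho\in\cS(y^{-n-1})$ with $n\ge1$, add to $\tilde p$ the correction $d=\rho/(2ik)\in\cS(y^{-n-1})$. The new residual is
\[
d'+2(\tilde p+ik)d+d^2\in\cS(y^{-n-2}),
\]
and it involves one more derivative of $Q$. Stopping when $n=2m+2$, we obtain
\[
\tilde p+ik+\frac{k'}{2k}\in\cS(y^{-2}),\qquad\rho\in\cS(y^{-2m-3}).
\]
Denote by $\tilde p_j$ and $\rho_j$ the values at $\tau=j$. Since $|\partial_\tau k|=|Q_1-Q_0|/(2k)\le C\eps y^m$, integration in $\tau$ gives
\begin{equation}\label{eq:diffs}
|\tilde p_1-\tilde p_0|\le C\eps\,y^m,\qquad|\rho_1-\rho_0|\le C\eps\,y^{-m-3}.
\end{equation}

\paragraph{Comparison with the exact solutions.}
Let $e_j=p_j-\tilde p_j$ and $v_j=\exp\int_1^y\tilde p_j$. Then $|v_j|$ is comparable to $Q_j^{-1/4}$. The Wronskian $u_j'v_j-u_jv_j'=e_ju_jv_j$ has derivative $-\rho_ju_jv_j$. It tends to $0$ at infinity, because $e_j=o(\sqrt{Q_j})$. Therefore
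\begin{equation}\label{eq:ej}
|e_j|\le C\sqrt{Q_j}\;y^{-2m-2}\le Cy^{-m-2}.
\end{equation}
Subtracting the Riccati equations for $p_0,p_1,\tilde p_0,\tilde p_1$, we find
\[
\big((e_1-e_0)u_0u_1\big)'=-\big[\rho_1-\rho_0+(e_0+e_1)(\tilde p_1-\tilde p_0)\big]u_0u_1 .
\]
By \eqref{eq:diffs} and \eqref{eq:ej}, the right-hand side is $O(\eps y^{-2})$, and $(e_1-e_0)u_0u_1$ vanishes at infinity. Integrating over $[1,\infty)$ and using \eqref{eq:diffs} once more, we see that $(p_1-p_0)u_0u_1$ is $O(\eps)$ at $y=1$. Its derivative on $(0,1)$ is $-(Q_1-Q_0)u_0u_1=O(\eps)$, so it is also $O(\eps)$ at $y=0$. As $|u_0(0)u_1(0)|\ge c$, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{BLZ} V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Integrable structure of conformal field theory II. Q-operator and DDV equation, \emph{Comm. Math. Phys.} 190 (1997), 247--278.

\bibitem{BW} C. M. Bender and T. T. Wu, Anharmonic oscillator II. A study of perturbation theory in large order, \emph{Phys. Rev. D} 7 (1973), 1620--1636.

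\bibitem{Be1} M. V. Berry, Semiclassically weak reflections above analytic and non-analytic potential barriers, \emph{J. Phys. A} 15 (1982), 3693--3704.

\bibitem{Be2} M. V. Berry, Uniform asymptotic smoothing of Stokes's discontinuities, \emph{Proc. Roy. Soc. London A} 422 (1989), 7--21.

\bibitem{Bo} W. G. C. Boyd, Stieltjes transforms and the Stokes phenomenon, \emph{Proc. Roy. Soc. London A} 429 (1990), 227--246.

\bibitem{DL} L. Demanet and O. Lafitte, The reflection coefficient of a fractional reflector, arXiv:2305.04071.

\bibitem{DT} P. Dorey and R. Tateo, Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations, \emph{J. Phys. A} 32 (1999), L419--L425.

\bibitem{GW} O. Gannot and J. Wunsch, Semiclassical diffraction by conormal potential singularities, arXiv:1806.01813.

\bibitem{GS} F. Gesztesy and B. Simon, A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure, \emph{Ann. of Math.} 152 (2000), 593--643.

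\bibitem{JL} S. Janson and G. Louchard, Tail estimates for the Brownian excursion area and other Brownian areas, \emph{Electron. J. Probab.} 12 (2007), 1600--1632.

\bibitem{LZ} J. C. Le Guillou and J. Zinn-Justin, Critical exponents for the $n$-vector model in three dimensions from field theory, \emph{Phys. Rev. Lett.} 39 (1977), 95--98.

\bibitem{Ne} G. Nemes, On the Borel summability of WKB solutions of certain Schr\"odinger-type differential equations, arXiv:2004.13367.

\bibitem{Ni} N. Nikolaev, Exact solutions for the singularly perturbed Riccati equation and exact WKB analysis, arXiv:2008.06492.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{PK} V. L. Pokrovskii and I. M. Khalatnikov, On the problem of above-barrier reflection of high-energy particles, \emph{Soviet Phys. JETP} 13 (1961), 1207--1210.

\bibitem{Si} B. Simon, Coupling constant analyticity for the anharmonic oscillator, \emph{Ann. Physics} 58 (1970), 76--136.

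\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, second edition, Oxford University Press, 1939.

\end{thebibliography}

\end{document}
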